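\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{definition}
\newtheorem*{notat}{Notation}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\uC}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\loc}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cns}{C_{\mathrm{ns}}}
\newcommand{\Nns}{N_{\mathrm{ns}}}
\newcommand{\rb}{\bar{\rho}_{E,p}}

\title[A Direct Proof of Lemos's Theorem]{A Direct Proof of Lemos's Uniformity Theorem for Elliptic Curves with a Rational Isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

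\begin{document}

\begin{abstract}
Lemos proved that an elliptic curve over $\Q$ with a non-trivial cyclic rational isogeny and no complex multiplication has surjective mod $p$ Galois representation for every prime $p>37$. We give a simpler proof, which needs no non-split Cartan modular curve, no form of Chen's isogeny and no database of Galois images.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ without complex multiplication (CM). By Serre's open image theorem \cite{ser1}, the representation $\rb:G_{\Q}\rightarrow\GL_2(\F_p)$ is onto as soon as the prime $p$ exceeds a bound depending on $E$. Serre asked whether one bound serves for all $E$, and $37$ is expected to do so. Thanks to Serre \cite{ser2}, Mazur \cite{maz}, and Bilu, Parent and Rebolledo \cite{bpr}, the only remaining obstacle is that the image might normalise a non-split Cartan subgroup. Lemos removed this obstacle for curves with an isogeny, and our purpose is to reprove his result.

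\begin{thm}[Lemos {\cite[Theorem 1.1]{lem}}]\label{main}
Let $E/\Q$ be an elliptic curve with $\End_{\bar{\Q}}(E)=\Z$ which has a non-trivial cyclic isogeny defined over $\Q$. Then $\rb(G_{\Q})=\GL_2(\F_p)$ for every prime $p>37$.
\end{thm}

We recall the original argument. One may take the isogeny to have prime degree $r$, and the main case is $r\in\{2,3,5,7,13\}$. Following Darmon and Merel \cite{dar}, Lemos shows that a counterexample has integral $j$-invariant. For this, an explicit Hecke-equivariant form of Chen's isogeny \cite{chen,chen2} is used to compare the Jacobian of $X_0(r)\times_{X(1)}X_{\mathrm{ns}}^+(p)$ with that of $X_0(rp^2)$. A winding quotient is then shown to be non-zero and of rank $0$, and Mazur's formal immersion method is applied to it. Integrality leaves some fifty $j$-invariants, whose Galois images are looked up in a database.

We keep the division into integrality and a finite check, but carry out both parts differently. The integrality statement is the following.

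\begin{thm}\label{int}
Let $r$ and $p$ be distinct primes with $p>37$. If an elliptic curve $E/\Q$ has a rational $r$-isogeny and $\rb(G_{\Q})$ normalises a non-split Cartan subgroup, then $j(E)\in\Z$.
\end{thm}

For $r\in\{2,3,5,7,13\}$ this is due to Darmon and Merel \cite[Theorem 8.1]{dar} and Lemos \cite[Proposition 2.1]{lem}. We use neither result, and prove Theorem \ref{int} in full in Section \ref{sec3}. The curve $E$ gives an explicit rational divisor on $X_0(rp^2)$. If a prime $\ell$ divides the denominator of $j(E)$, we integrate a single twisted newform $\ell$-adically from the cusps to this divisor. The integral vanishes because the form has non-zero central $L$-value, yet the first term of its series dominates all the others.

In Section \ref{sec2} we deduce Theorem \ref{main}. A sign argument shows that the quadratic field attached to the Cartan subgroup must be $\Q(\sqrt{-r})$ when $r$ is odd, and that $r\equiv1\pmod 4$ is impossible. This disposes of $r=5,13,17,37$ at once. Theorem \ref{int} is needed only for $r=2,3,7$, and the finite check reduces to a few congruences, done by hand.

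The deep results we quote are Theorem \ref{known} and the theorem of Kolyvagin and Logachev (Theorem \ref{kl}). The original proof depends on both as well. (Yap \cite{yap} has recently found a way around the latter for $X_0(p)$, which we do not pursue.) The other inputs are classical facts about elliptic and modular curves.

Several ideas are borrowed. Playing a rank $0$ quotient against the first coefficient of a $q$-expansion is Mazur's method \cite{maz}; for its expression by $\ell$-adic integrals, see \cite{bak}. The use of level $rp^2$ comes from \cite{dar}, and our divisor is the value at one point of a correspondence of the kind studied in \cite{dar,chen2}. Detecting winding elements by intersection numbers goes back to Merel \cite{mer}. Testing the quadratic character at small primes is Serre's technique \cite{ser1,ser2}, developed further by Zywina \cite{zyw}. We know of no earlier source for Proposition \ref{sign} or for Lemmas \ref{nonvan} and \ref{choice}.

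\begin{notat}
Throughout, $p>37$ is a prime, $\Cns\cong\F_{p^2}^{\times}$ is a non-split Cartan subgroup of $\GL_2(\F_p)$, and $\Nns$ is its normaliser. An inertia group at $\ell$ is denoted by $I_{\ell}$. We take $\bar{\Q}\subset\C$, put $\zeta=e^{2\pi i/p}$, and write $u=e^{2\pi iz}$ for $z$ in the upper half plane $\uC$. A cusp form $g$ of weight $2$ defines the differential $\omega_g=g\,du/u$.
\end{notat}

\section{Proof of Theorem \ref{main}}\label{sec2}

Our starting point is the same as in \cite{lem}.

\begin{thm}[Serre \cite{ser2}, Mazur \cite{maz}, Bilu--Parent--Rebolledo \cite{bpr}]\label{known}
Let $E/\Q$ be an elliptic curve without CM. The degree of a rational isogeny of $E$ of prime degree belongs to $\{2,3,5,7,11,13,17,37\}$. For $p>37$, either $\rb$ is surjective or its image lies in a conjugate of $\Nns$.
\end{thm}

When $\rb(G_{\Q})\subseteq\Nns$, we let
\begin{equation*}
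\eps:G_{\Q}\rightarrow\Nns/\Cns=\{\pm1\}
\end{equation*}
be the resulting character, and regard it also as a primitive Dirichlet character. Elements of $\Nns\setminus\Cns$ have trace $0$, and an element of $\Cns$ with an eigenvalue in $\F_p$ is scalar. Applying the second fact to $h^2$ gives
\begin{equation}\label{det}
\text{if $h\in\Nns$ has an eigenvalue $\pm1$, then $\det h=\pm1$.}
\end{equation}
The local properties below are known (part (a) is \cite[Proposition 2.2]{lem}, and the others are in the spirit of \cite{ser1}). We include their proofs.

\begin{prop}\label{local}
Let $E/\Q$ be an elliptic curve with $\rb(G_{\Q})\subseteq\Nns$, and let $\ell$ be a prime.
\begin{enumerate}
\item[(a)] If $\ell$ divides the denominator of $j(E)$, then $\ell\equiv\pm1\pmod p$, and so $\ell\geq 2p-1$.
\item[(b)] The character $\eps$ is odd and unramified at $p$.
\item[(c)] If $\sigma\in I_{\ell}$ and $\eps(\sigma)=-1$, then $\sigma^2$ acts as $-1$ on $E[m]$ for every prime $m\neq\ell$.
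\item[(d)] If $\ell<p$ and $j(E)\bmod\ell$ is not supersingular, then $\eps(\ell)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Over $\Q_{\ell}$, the curve is a Tate curve up to a quadratic twist, so each element of the decomposition group has an eigenvalue $\pm1$ on $E[p]$. By (\ref{det}), the mod $p$ cyclotomic character takes only the values $\pm1$ on this group. Hence $\ell\neq p$ and $\ell\equiv\pm1\pmod p$.

(b) Complex conjugation has eigenvalues $1$ and $-1$, so its image is not in $\Cns$. Thus $\eps$ is odd. The group $\rb(I_p)$ has order prime to $p$, so it is cyclic. If $\eps$ is ramified at $p$, a generator has trace $0$ and therefore scalar square, whence $\#\rb(I_p)\leq2(p-1)$. By (a), $E$ has good reduction over an extension $L/\Q_p^{\mathrm{nr}}$ of degree at most $6$. If the reduction is ordinary, every element of $G_L$ has the eigenvalue $1$ on $E[p]$, and (\ref{det}) gives $p-1\leq12$. If it is supersingular, the $p^2-1$ non-zero $p$-torsion points of the formal group have positive valuations, whose sum is the valuation of $p$. Then $p^2-1\leq[L(E[p]):\Q_p^{\mathrm{nr}}]\leq12(p-1)$. Both cases contradict $p>37$.

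(c) By (b), $\ell\neq p$. On the Tate module $T_m(E)$, the element $\sigma$ has determinant $1$, and its trace is an integer in $[-2,2]$ independent of $m\neq\ell$. This is \cite[Theorem 2]{st} if the reduction is potentially good, and is clear from the Tate curve otherwise. The trace is divisible by $p$, so it is $0$, and $\sigma^2=-1$ by Cayley--Hamilton.

(d) By (a), the reduction at $\ell$ is potentially good. Let $\sigma$ be any Frobenius element at $\ell$, and let $L$ be its fixed field in $\Q_{\ell}^{\mathrm{nr}}(E[p])$. Then $L$ has residue field $\F_{\ell}$ and $L(E[p])/L$ is unramified, so $E$ has good reduction over $L$ (see \cite[\S2]{st}). The reduced curve is ordinary, so the trace of $\sigma$ on $T_p(E)$ is a non-zero integer of absolute value at most $2\sqrt{\ell}<p$. Hence $\eps(\sigma)=1$. As this holds for every $\sigma$, the character $\eps$ is unramified at $\ell$ and $\eps(\ell)=1$.
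\end{proof}

An isogeny of odd degree determines $\eps$ completely.

\begin{prop}\label{sign}
Suppose that $\rb(G_{\Q})\subseteq\Nns$ and that $E$ has a rational isogeny of odd prime degree $r$. Then $r\equiv3\pmod4$ and $\eps$ is the Legendre symbol modulo $r$.
\end{prop}

\begin{proof}
Let $\lambda:G_{\Q}\rightarrow\F_r^{\times}$ give the action on the kernel of the isogeny. Both $\eps$ and $\lambda$ factor through $G_{\Q}^{\mathrm{ab}}=\prod_{\ell}\Z_{\ell}^{\times}$, in which $\Z_{\ell}^{\times}$ is the image of $I_{\ell}$. Write $\eps_{\ell}$ and $\lambda_{\ell}$ for their restrictions to this factor. For $\ell\neq r$, Proposition \ref{local}(c) shows that
\begin{equation}\label{square}
\eps_{\ell}(x)=-1\quad\Longrightarrow\quad\lambda_{\ell}(x)^2=-1.
\end{equation}
Since $\lambda_{\ell}(-1)^2=1$, we get $\eps_{\ell}(-1)=1$ for all $\ell\neq r$. But $\eps$ is odd, so $\eps_r(-1)=-1$. Thus $\eps_r$ is the Legendre symbol and $-1$ is not a square in $\F_r$. Now (\ref{square}) forces $\eps_{\ell}=1$ for all $\ell\neq r$.
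\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The curve $E$ has a rational isogeny of some prime degree $r$. Suppose that $\rb$ is not surjective, and put $j=j(E)$. By Theorem \ref{known} and Proposition \ref{sign}, we may assume that $\rb(G_{\Q})\subseteq\Nns$, and we have $r\in\{2,3,7,11\}$. We will apply Proposition \ref{local}(d), using the classical list of supersingular invariants (see \cite{antw}):
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$\ell$ & $2,3,5$ & $7$ & $11$ & $13$ & $17$ & $19$\\
\hline
supersingular $j$ & $0$ & $6$ & $0,1$ & $5$ & $0,8$ & $7,18$\\
\hline
\end{tabular}
\end{center}
For $r=2,3,7$, the standard parametrisations of $X_0(r)$ (see \cite{mai}) express $j$, respectively, as
\begin{equation*}
\frac{(t+16)^3}{t},\qquad\frac{(t+27)(t+3)^3}{t},\qquad\frac{(t^2+13t+49)(t^2+5t+1)^3}{t},
\end{equation*}
with $t\in\Q^{\times}$. Theorem \ref{int} gives $j\in\Z$. By the rational root theorem, $t$ is an integer dividing $2^{12}$, $3^6$ or $7^2$, respectively.

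\medskip
\emph{The case $r=11$.} The non-CM invariants on $X_0(11)$ are $-11^2$ and $-11\cdot131^3$ \cite[p.~98]{crem}. Both are odd, which contradicts $\eps(2)=-1$.

\medskip
\emph{The case $r=7$.} Since $\eps(5)=-1$, we have $5\mid j$. This fails for $t\equiv\pm1\pmod5$, so $t=\pm7$. These give the CM invariants $255^3$ and $-15^3$.

\medskip
\emph{The case $r=3$.} Here $\eps(5)=\eps(11)=-1$. The condition $5\mid j$ leaves $t=\pm3,\pm27,\pm243$. The values $t=3$ and $t=243$ give $j\equiv4$ and $j\equiv10\pmod{11}$, which are not supersingular. The others give the CM invariants $0$, $54000$ and $-12288000$.

\medskip
\emph{The case $r=2$.} Passing to the isogenous curve preserves $\rb$ and replaces $t$ by $2^{12}/t$, so we may assume that $|t|\leq64$. The values $t=-1,8,-16,64,-64$ give the CM invariants $-15^3$, $1728$, $0$, $8000$, $1728$. For the other nine, put $s=t+64$. Then $E$ is a quadratic twist of
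\begin{equation*}
y^2=x^3+sx^2+16sx,
\end{equation*}
whose discriminant is $2^{12}s^3t$. Together with Proposition \ref{local}(b), this shows that $\eps$ is unramified outside $2s$.

If $t=1$, then $j=17^3$ is odd, so $\eps(2)=1$ and the conductor of $\eps$ divides $65$. Such a quadratic character is even, a contradiction. In each remaining case, the table below gives an integer $n$ such that $-n$ is $1$ modulo $8$ and is a non-zero square modulo each odd prime factor of $s$.
\begin{center}
\begin{tabular}{|r|r|c|c|c|}
\hline
$t$ & $j$ & $s$ & $n$ & $j$ modulo the prime factors of $n$\\
\hline\hline
$2$ & $2916$ & $66$ & $5\cdot19$ & $1,\ 9$\\
$-2$ & $-1372$ & $62$ & $3\cdot5$ & $2,\ 3$\\
$4$ & $2000$ & $68$ & $13\cdot19$ & $11,\ 5$\\
$-4$ & $-432$ & $60$ & $7\cdot17$ & $2,\ 10$\\
$-8$ & $-64$ & $56$ & $5\cdot11$ & $1,\ 2$\\
$16$ & $2048$ & $80$ & $3\cdot13$ & $2,\ 7$\\
$32$ & $3456$ & $96$ & $5\cdot19$ & $1,\ 17$\\
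$-32$ & $128$ & $32$ & $7$ & $2$\\
\hline
\end{tabular}
\end{center}
Thus $\eps(-n)=1$. No entry in the last column is supersingular, so $\eps(n)=1$ as well. This again contradicts the fact that $\eps$ is odd.
\end{proof}

\section{Proof of Theorem \ref{int}}\label{sec3}

Fix a prime $r\neq p$. From Section \ref{sec2} we will use only Proposition \ref{local}(a). The arithmetic input is the following theorem.

\begin{thm}[Kolyvagin--Logachev \cite{kl}; see also {\cite[Corollary 14.3]{kato}}]\label{kl}
Let $f_0$ be a newform of weight $2$ on $\Gamma_0(n)$ with $L(f_0,1)\neq0$. Then the quotient of $J_0(n)$ attached to $f_0$ has only finitely many rational points.
\end{thm}

Let $Y$ be the compactified modular curve classifying triples $(E,C,R)$, where $C$ is a subgroup of order $r$ and $R$ is a point of order $p$. We uniformise it by
\begin{equation*}
z\mapsto\bigl(\C/(\Z+pz\Z),\ \langle1/r\rangle,\ z\bigr).
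\end{equation*}
A matrix of $\Gamma_0(rp)$ with upper left entry $a$ then induces the automorphism $[a]:(E,C,R)\mapsto(E,C,aR)$. The Riemann surface $Y(\C)$ is the compactified quotient of $\uC$ by the subgroup $a\equiv\pm1\pmod p$, which has no elliptic elements.

Let $\chi$ be a non-trivial even Dirichlet character modulo $p$, and let $g=\sum a_nu^n\in S_2(\Gamma_0(rp),\chi^2)$. Then $[a]^*\omega_g=\chi(a)^{-2}\omega_g$. Writing $\tau(\chi)=\sum_x\chi(x)\zeta^x\neq0$ for the Gauss sum, we put
\begin{equation}\label{twist}
g^{\chi}(z):=\sum_{x\bmod p}\chi(x)\,g(z+x/p)=\tau(\chi)\sum_{n\geq1}\bar{\chi}(n)a_nu^n.
\end{equation}
This is a cusp form on $\Gamma_0(rp^2)$ with trivial character \cite[Proposition 3.64]{shi}.

\begin{lem}\label{nonvan}
For every non-trivial even $\chi$, the space $S_2(\Gamma_0(rp),\chi^2)$ contains a normalised newform $g$, of level dividing $rp$, such that $\int_0^{i\infty}g^{\chi}(z)\,dz\neq0$.
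\end{lem}

\begin{proof}
Suppose not. Replacing $g(z)$ by $g(dz)$ multiplies the integral by $\bar{\chi}(d)/d$, so the integral vanishes for every $g$ in the space. Writing $\{\alpha,\beta\}$ for the geodesic from $\alpha$ to $\beta$, consider the following chain on $Y(\C)$:
\begin{equation*}
e=\sum_{a\in\F_p^{\times}/\pm1}\ \sum_{x=1}^{p-1}\chi(a^2x)\,[a]\{x/p,i\infty\}.
\end{equation*}
It satisfies $[a]e=\chi(a)^{-2}e$.

\medskip
\emph{The chain $e$ is a null-homologous cycle.} Given $x$, choose integers $b,d$ with $xd-bp=1$ and $d\equiv1\pmod r$. The matrix $\left(\begin{smallmatrix}x-bp&b\\p(1-d)&d\end{smallmatrix}\right)\in\Gamma_0(rp)$ shows that the cusp $x/p$ equals $[x](1/p)$. Hence
\begin{equation*}
\partial e=\Bigl(\sum_x\chi(x)\Bigr)\sum_a\chi(a)^2[a](i\infty)-\Bigl(\sum_a\chi(a)\Bigr)\sum_x\chi(x)[x](1/p)=0.
\end{equation*}
Every holomorphic differential on $Y$ has integral $0$ along $e$. For forms of character $\chi^2$ this is our assumption, and for the other characters it follows on summing over $a$. The reflection $z\mapsto-\bar{z}$ commutes with each $[a]$ and, as $\chi$ is even, fixes $e$. So antiholomorphic differentials also have integral $0$, and $e=0$ in $H_1(Y(\C),\C)$.

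\medskip
\emph{Intersection numbers.} Put $M=rp$. The lifts to $\uC$ of the paths in $e$ are the geodesics $\gamma\{x/p,i\infty\}$ with $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(M)/\pm1$. Those with $c=0$ are the vertical lines over the points $x/p$, $x\in\Z$, with weights $\chi(x)$. If $c\neq0$, then $cx/p+d$ is an integer prime to $r$, hence non-zero, and the lift is a semicircle of diameter $1/|c(cx/p+d)|\leq1/M$.

For a positive integer $a$ prime to $M$, let $\sigma_a$ be the image in $Y$ of the horizontal segment from $(-a+i)/M$ to $(a+i)/M$. This segment passes above all the semicircles. With the appropriate orientation, therefore,
\begin{equation*}
\sigma_a\cdot e=2S(a),\qquad\text{where}\quad S(a)=\sum_{0<x<a/r}\chi(x).
\end{equation*}
Now let $a,d>0$ satisfy $ad-bM=1$ for some $b\in\Z$. The matrices $\left(\begin{smallmatrix}a&\pm b\\\pm M&d\end{smallmatrix}\right)$ send $(\mp d+i)/M$ to $(\pm a+i)/M$, so $\sigma_a+[a]\sigma_d$ is a closed loop. Its intersection number with $e$ is $0$. Since $[a]\sigma_d\cdot e=\sigma_d\cdot[a]^{-1}e$, we obtain
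\begin{equation}\label{recip}
S(a)+\chi(a)^2S(d)=0\qquad\text{whenever }ad\equiv1\pmod M.
\end{equation}

\medskip
\emph{Relation \textup{(\ref{recip})} fails modulo $p$.} The order $n$ of $\chi$ divides $(p-1)/2$. For any $m>0$ prime to $n$, there is a prime of $\Z[\chi]$ above $p$ modulo which $\chi(x)\equiv x^k$, where $k=m(p-1)/n$. If $n<(p-1)/2$, take $m=1$. If $n=(p-1)/2$, take $1<m<n/2$, which is possible as $n>6$. In both cases
\begin{equation*}
4\leq k\leq(p-1)/2.
\end{equation*}
The sum $1^k+\dots+T^k$ is a polynomial
\begin{equation*}
P(T)=\frac{T^{k+1}}{k+1}+\frac{T^k}{2}+\frac{kT^{k-1}}{12}+\cdots,
\end{equation*}
whose coefficients are $p$-integral because $k+1<p$. Define $F\in\F_p[y]$ by
\begin{equation*}
F(y)=r^{k+1}P\Bigl(\frac{y-1}{r}\Bigr)=\frac{y^{k+1}}{k+1}+\frac{r-2}{2}\,y^k+\frac{k(r^2-6r+6)}{12}\,y^{k-1}+\cdots.
\end{equation*}
If $a\equiv1\pmod r$, then $r^{k+1}S(a)$ reduces to $F(a)$. Taking $a\equiv d\equiv1\pmod r$ in (\ref{recip}), we see that the polynomial $F(y)+y^{2k}F(1/y)$ vanishes on $\F_p^{\times}$. Its degree is at most $p-1$, so it is a constant multiple of $y^{p-1}-1$, and its coefficients of $y^k$ and $y^{k+1}$ are $0$. The first gives $r=2$ in $\F_p$. The second then gives $1/(k+1)=k/6$, that is, $p\mid(k-2)(k+3)$. This is impossible for $k$ in our range.
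\end{proof}

The next lemma tells us which character to use. Identify $\F_p^2$ with $\F_{p^2}$ so that $(1,0)$ corresponds to $1$ and $\Cns$ acts by multiplication, and let $\nu:\F_p^2\rightarrow\F_p$ be the norm. As $\Nns$ is generated by $\Cns$ and the conjugation of $\F_{p^2}$, we have $\nu(hR)=\pm\det(h)\nu(R)$ for $h\in\Nns$. Given distinct lines $A,B\subset\F_p^2$, write each vector as $R=R_A+R_B$ with $R_A\in A$ and $R_B\in B$, and set
\begin{equation*}
\varphi_{A,B}(R)=\chi\bigl(\det(R_A,R_B)\bigr).
\end{equation*}
Then $\varphi_{hA,hB}(hR)=\chi(\det h)\varphi_{A,B}(R)$ for all $h\in\GL_2(\F_p)$.

\begin{lem}\label{choice}
Let $\ell>p$ be a prime, and fix an embedding $\bar{\Q}\hookrightarrow\bar{\Q}_{\ell}$. There exist a non-trivial even character $\chi$, distinct lines $A,B$, and a constant $\kappa\neq0$ such that
\begin{enumerate}
\item[(a)] $c(\chi):=\sum_{x\in\F_p}\chi(\nu(x,1))\zeta^x$ is an $\ell$-adic unit;
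\item[(b)] $\sum_{h\in\Nns}\varphi_{hA,hB}(R)=\kappa\,\chi(\nu(R))$ for all $R\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\nu(x,1)=(x-x_0)^2-\delta$, with $\delta$ a non-square. By orthogonality,
\begin{equation*}
\sum_{\chi\text{ even}}\bar{\chi}(\delta)c(\chi)=\frac{p-1}{2}\,\zeta^{x_0}\sum_{s^2\in\{0,2\delta\}}\zeta^s.
\end{equation*}
The last sum is either $1$ or a cyclotomic unit $1+\zeta^s+\zeta^{-s}=\zeta^{-s}(\zeta^{3s}-1)/(\zeta^s-1)$. So $c(\chi)$ is an $\ell$-adic unit for some even $\chi$, which is non-trivial because $c(1)=\sum_x\zeta^x=0$.

For $h\in\Nns$, the two transformation rules above give
\begin{equation*}
\varphi_{hA,hB}(R)\,\bar{\chi}(\nu(R))=\varphi_{A,B}(h^{-1}R)\,\bar{\chi}(\nu(h^{-1}R)).
\end{equation*}
As $h$ varies, $h^{-1}R$ runs twice through the non-zero vectors. Hence (b) holds for any $A,B$, with $\kappa=2\sum_{R\neq0}\varphi_{A,B}(R)\bar{\chi}(\nu(R))$. For $A=\langle(1,0)\rangle$ and $B=\langle(b,1)\rangle$ we have $\varphi_{A,B}(x,y)=\chi((x-by)y)$, and this constant is
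\begin{equation*}
\kappa_b=2(p-1)\sum_x\chi(x-b)\bar{\chi}(\nu(x,1)).
\end{equation*}
Since $\sum_b\kappa_b\zeta^{-b}=2(p-1)\tau(\chi)\overline{c(\chi)}\neq0$, some $\kappa_b$ is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{int}]
Suppose that a prime $\ell$ divides the denominator of $j(E)$. Then $\ell\geq2p-1$ by Proposition \ref{local}(a). Also, $E$ has no CM, so $r\leq37$ by Theorem \ref{known}. In particular, $\ell\nmid rp$.

Fix $\bar{\Q}\hookrightarrow\bar{\Q}_{\ell}$ and a Tate uniformisation $E(\bar{\Q}_{\ell})\cong\bar{\Q}_{\ell}^{\times}/q^{\Z}$. Let $C$ be the kernel of the isogeny. Replacing $(E,C)$ by $(E/C,E[r]/C)$ if necessary, we may assume that $C$ corresponds to $\mu_r$. Choose $u_0$ with $u_0^p=q$, and identify $\F_p^2$ with $E[p]$ by $(a,b)\mapsto\zeta^au_0^b$. In this basis, the image of $\rb$ lies in the normaliser $\Nns$ of some non-split Cartan subgroup. Take $\chi,A,B,\kappa$ from Lemma \ref{choice}, then take $g=\sum a_nu^n$ from Lemma \ref{nonvan}, and put $f=g^{\chi}$.

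\medskip
\emph{An abelian variety of rank $0$.} By (\ref{twist}), $f$ is an eigenform for the Hecke operators of index prime to $rp$. It is therefore a linear combination of forms $f_0(dz)$, for a single newform $f_0$ with trivial character and level dividing $rp^2$. Since $\int_0^{i\infty}f\,dz\neq0$, we have $L(f_0,1)\neq0$. The degeneracy maps give a $\Q$-morphism
\begin{equation*}
\xi:X_0(rp^2)\rightarrow\cA,\qquad\xi(\infty)=0,
\end{equation*}
to a power $\cA$ of the abelian variety attached to $f_0$, such that $\omega_f=\xi^*\eta$ for an invariant differential $\eta$ on $\cA_{\bar{\Q}}$. The variety $\cA$ has good reduction at $\ell$, and $\cA(\Q)$ is finite by Theorem~\ref{kl}.

\medskip
\emph{Differentials at full level.} Let $X$ be the modular curve of $\Gamma_0(r)\cap\Gamma(p)$. It classifies triples $(E',C',\alpha)$, where $C'$ has order $r$ and $\alpha:\F_p^2\rightarrow E'[p]$ is an isomorphism with prescribed Weil pairing. We uniformise it by
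\begin{equation*}
z\mapsto\bigl(\C^{\times}/u^{p\Z},\ \mu_r,\ (a,b)\mapsto\zeta^au^b\bigr).
\end{equation*}
Let $\loc$ be the ring of integers of a sufficiently large finite extension of $\Q_{\ell}$. The curve $X$ has a smooth proper model over $\loc$, with geometrically connected fibres, on which $\SL_2(\F_p)$ acts. The formula above, read on the Tate curve, identifies the completion of this model along the cusp $\infty$ with $\operatorname{Spf}\loc[[u]]$ (see \cite{dr}). Our curve $E$, with its chosen level structure, is the point $P_0$ given by $u=u_0$.

For $R\in\F_p^2\setminus\{0\}$, let $\omega_R$ be the pull-back of $\omega_g$ under the map $X\rightarrow Y$, $(E',C',\alpha)\mapsto(E',C',\alpha R)$. Then
\begin{equation*}
\omega_{aR}=\chi(a)^{-2}\omega_R\qquad\text{and}\qquad\omega_{(x,1)}=\sum_{n\geq1}a_n\zeta^{nx}u^n\,\frac{du}{u}.
\end{equation*}
The $a_n$ are algebraic integers, so $\omega_{(0,1)}$ is defined over $\loc$ by the $q$-expansion principle \cite[\S1.6]{katz}. The same then holds for its $\SL_2(\F_p)$-translate $\omega_{(1,0)}$. The latter is invariant under $u\mapsto\zeta u$, so
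\begin{equation*}
\omega_{(1,0)}\in u^p\loc[[u^p]]\,\frac{du}{u}.
\end{equation*}

For distinct lines $A',B'$, let $\theta_{A',B'}:X\rightarrow X_0(rp^2)$ send $(E',C',\alpha)$ to the curve $E'/\alpha B'$ together with the image of $C'+p^{-1}(\alpha A')$, which is cyclic of order $rp^2$. We claim that
\begin{equation}\label{pull}
\theta_{A',B'}^*\,\omega_f=\frac{1}{p-1}\sum_{R\neq0}\varphi_{A',B'}(R)\,\omega_R.
\end{equation}
Indeed, for $A'=\langle(1,0)\rangle$ and $B'=\langle(0,1)\rangle$, the map is induced by $z\mapsto z$, and both sides equal $\sum_x\chi(x)\omega_{(x,1)}$. The general case follows by applying $\SL_2(\F_p)$, which is transitive on ordered pairs of distinct lines.

Now define
\begin{equation*}
\Phi=\sum_{h\in\Nns}\xi\circ\theta_{hA,hB}:X\rightarrow\cA.
\end{equation*}
By (\ref{pull}) and Lemma \ref{choice}(b),
\begin{equation}\label{series}
\Phi^*\eta=\kappa\Bigl(\omega_{(1,0)}+\sum_{x\in\F_p}\chi(\nu(x,1))\,\omega_{(x,1)}\Bigr)=\kappa\sum_{n\geq1}b_nu^n\,\frac{du}{u}.
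\end{equation}
Here every $b_n$ lies in $\loc$, and $b_1=c(\chi)$ is a unit by Lemma \ref{choice}(a).

\medskip
\emph{The contradiction.} The pair $(E,C)$ is defined over $\Q$ and $G_{\Q}$ acts on $E[p]$ through $\Nns$. The divisor $\sum_{h\in\Nns}\theta_{hA,hB}(P_0)$ on $X_0(rp^2)$ is therefore $\Q$-rational. Thus $\Phi(P_0)$ lies in $\cA(\Q)$, and is torsion. The point $\Phi(\infty)$ is a sum of images of cusps, so it is torsion by the Manin--Drinfeld theorem \cite{dri}.

By the N\'eron mapping property, $\Phi$ extends to the smooth models over $\loc$. Hence $\Phi-\Phi(\infty)$ maps the disc $|u|<1$ to the formal group of $\cA$, by power series in $u\loc[[u]]$. Let $\log_{\eta}$ be the primitive of $\eta$ on the formal group which vanishes at the origin. It is a homomorphism to $\bar{\Q}_{\ell}$, so it kills torsion points. Integrating (\ref{series}), we find
\begin{equation*}
0=\log_{\eta}\bigl(\Phi(P_0)-\Phi(\infty)\bigr)=\kappa\sum_{n\geq1}\frac{b_n}{n}u_0^n.
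\end{equation*}
Normalise the valuation by $v(\ell)=1$. Then $v(u_0)\geq1/p>1/(\ell-1)$, while $v(n)\leq(n-1)/(\ell-1)$. So every term with $n\geq2$ has valuation strictly greater than $v(u_0)=v(b_1u_0)$, and the sum is non-zero. This contradiction shows that $j(E)\in\Z$.
\end{proof}

\end{document}
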